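\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\sanc}{\mathcal{S}_{\mbox{\scriptsize\it ann-nc}}(p,q)}
\newcommand{\sdnc}{\mathcal{S}_{\mbox{\scriptsize\it disc-nc}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\newcommand{\QED}{\ {\bf QED}}

\begin{document}

\title{Annular non-crossing permutations and the geodesic condition,
via minimal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mingo and Nica that annular
non-crossing permutations, defined by five forbidden patterns, are
characterized by a geodesic condition. We delete points for as long as the
geodesic condition continues to fail. When no further point can be deleted, a
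count of orbits leaves five cases, and these are the five patterns. The only
outside fact used is that a transposition splits one cycle or merges two.

Biane's theorem for the disc and the genus inequality, which were inputs to the
original proof, are obtained along the way. For a multi-annulus with $l$
circles the argument gives forbidden patterns on at most $2l+2$ points, the
size predicted by Mingo and Nica.
\end{abstract}

\section{Introduction}

A non-crossing partition of $\{1,\ldots,n\}$, in the sense of Kreweras
\cite{K}, becomes a permutation when each of its blocks is read as an
increasing cycle. Biane \cite{B} showed that the permutations $\tau$ which
arise in this way are the solutions of the ``geodesic condition''
$\#(\tau)+\#(\tau^{-1}\gamma_o)=n+1$, where $\gamma_o=(1,\ldots,n)$ and $\#$
counts orbits.

Mingo and Nica \cite{MN} passed from the disc to an annulus with $p$ and $q$
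points on its two circles. They defined a set $\sanc$ of permutations by
excluding five patterns, and their main theorem (Theorem 6.1 of \cite{MN},
Theorem 4.1 below) describes this set by a count of orbits. It is through this
description that $\sanc$ enters the fluctuations of random matrices.

The proof in \cite{MN} is a reduction to the disc. It uses Biane's theorem, the
extension of that theorem to a reference permutation with several cycles, and
the genus inequality. The reduction itself consists of a rotation argument and
a three-part lemma comparing annular patterns with disc patterns, two parts of
which are left to the reader. Connected and disconnected permutations are
treated separately. The later accounts known to us, such as
\cite[Proposition 2.9]{NO} and \cite[Lemma 3.2]{R}, quote the result from
\cite{MN}.

\medskip

The proof given here assumes none of these results, and never compares one
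family of patterns with another. The failure of the geodesic condition for a
pair $(\gamma,\tau)$ is measured by an integer, the defect. One lemma (Lemma
3.2) tells how the defect changes when a point is deleted. It implies that a
minimal pair of positive defect has no fixed points, and lives on exactly
$\#(\gamma)+\#(\tau)+1$ points. When $\#(\gamma)\leq 2$ this leaves five
possibilities:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\#(\gamma) & 1 & 1 & 2 & 2 & 2\\
\#(\tau) & 1 & 2 & 1 & 2 & 3\\
\mbox{points} & 3 & 4 & 4 & 5 & 6\\ \hline
\mbox{pattern} & \mbox{(ANS-1)} & \mbox{(AC-1)} & \mbox{(ANS-2)} &
\mbox{(AC-2)} & \mbox{(AC-3)}
\end{array}
\end{equation}
So the proof also explains why the list of patterns is what it is.

\medskip

Several of the ingredients have precedents. The defect is twice the genus of
the bipartite ribbon graph of $(\gamma,\tau)$, and Lemma 3.2 is the familiar
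effect of deleting an edge, written for permutations. Deleting edges until one
face is left is a standard device; Moffatt \cite[Theorem 3.6]{Mo} uses it to
find the excluded minors for ribbon graphs of bounded genus, and forbidden maps
for bounded genus were studied earlier by Courcelle and Dussaux \cite{CD}. Our
minimal pairs are one-face maps of genus one without leaves, which are well
known to be subdivisions of a figure eight or of a theta graph (cf.\ the
``schemes'' of \cite{CMS}). That defect zero is inherited by subsets was deduced
from the results of \cite{MN} in \cite[Lemma 5]{MST}, and was proved for any
number of circles in \cite[Lemma 5.6]{AMS}. The idea of joining the two circles
by a transposition, used in Lemma 4.3, is already in \cite{MN}. The contribution
of this note is to show that deletion and counting yield the exact patterns of
\cite{MN}, and hence the whole theorem. No topology is needed for this.

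Section 2 recalls the definitions, and the proof occupies Sections 3 and 4. In
Section 5 we recover from it Theorems 5.1 and 7.5 of \cite{MN}. Section 6 deals
with the multi-annulus.

\section{Review of non-crossing permutations in the disc and in the annulus}

{\bf 2.1 Notations.} $1^o$ We write $[n]=\{1,\ldots,n\}$. Permutations are
composed from right to left, and $\#(\sigma)$ is the number of orbits of
$\sigma$, fixed points included. A {\em pair on $X$} is an ordered pair
$(\gamma,\tau)$ of permutations of a finite set $X$.

$2^o$ For a permutation $\sigma$ of $X$ and for $Y\subset X$, the {\em induced
permutation} $\sigma|Y$ is obtained by erasing from the cycles of $\sigma$ the
points which are not in $Y$. Clearly $(\sigma|Y)|Z=\sigma|Z$ for $Z\subset Y$.
The pair $(\gamma|Y,\tau|Y)$ is the {\em restriction} of $(\gamma,\tau)$ to $Y$.

$3^o$ If $\gamma=(x,x_1,\ldots,x_r)(y,y_1,\ldots,y_s)$ has two orbits, with
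$r,s\geq 0$, we put
\[
\lambda_{x,y}:=(x_1,\ldots,x_r,y_1,\ldots,y_s),
\]
a permutation of $X\setminus\{x,y\}$.

$4^o$ We will use the following elementary rule. Multiplying $\sigma$ on either
side by a transposition $(a,b)$ splits an orbit in two if $a,b$ are in the same
orbit of $\sigma$, and otherwise merges the orbits of $a$ and $b$. The other
orbits are unchanged.

\head{2.2 Definition} {\em (the patterns of \cite{MN}).} Let $(\gamma,\tau)$ be
a pair with $\#(\gamma)\leq 2$. A {\em pattern} in $(\gamma,\tau)$ is a family
of distinct points as in one of the following rows. In the last two rows, $x$
and $y$ must lie in different orbits of $\gamma$.
\[
\begin{array}{lll}
\mbox{(ANS-1)} & \gamma|\{a,b,c\}=(a,b,c), & \tau|\{a,b,c\}=(a,c,b);\\[2pt]
\mbox{(ANS-2)} & \gamma|\{a,b,c,d\}=(a,b)(c,d), &
   \tau|\{a,b,c,d\}=(a,c,b,d);\\[2pt]
\mbox{(AC-1)} & \gamma|\{a,b,c,d\}=(a,b,c,d), &
   \tau|\{a,b,c,d\}=(a,c)(b,d);\\[2pt]
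\mbox{(AC-2)} & \lambda_{x,y}|\{a,b,c\}=(a,b,c), &
   \tau|\{a,b,c,x,y\}=(a,c,b)(x,y);\\[2pt]
\mbox{(AC-3)} & \lambda_{x,y}|\{a,b,c,d\}=(a,b,c,d), &
   \tau|\{a,b,c,d,x,y\}=(a,c)(b,d)(x,y).
\end{array}
\]
Forming $\lambda_{x,y}$ commutes with erasing points other than $x,y$. Hence
the patterns of the restriction to $Y$ are exactly the patterns of
$(\gamma,\tau)$ whose points lie in $Y$.

\head{2.3 Definition} {\em (\cite[Definitions 3.3 and 3.5]{MN}).} Let
$p,q\geq 1$, and let
\[
\gamma=(1,\ldots,p)(p+1,\ldots,p+q),
\]
with orbits $E=[p]$ and $I=[p+q]\setminus[p]$. A permutation $\tau$ of $[p+q]$
is {\em connected} if one of its orbits meets both $E$ and $I$. It is
{\em standard} if each of its orbits $A$ satisfies:

(i) $\tau$ and $\gamma$ induce the same permutation on $A\cap E$, and also on
$A\cap I$;

(ii) if $A$ meets both $E$ and $I$, then the cycle $\tau|A$ has exactly one step
from $E$ to $I$ and exactly one from $I$ to $E$.

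\noindent
The set $\sanc$ consists of the standard $\tau$ for which $(\gamma,\tau)$ has no
pattern (AC-1), (AC-2) or (AC-3).

\head{2.4 Remark.} As noted in \cite{MN}, this definition amounts to
\begin{equation}\label{nopattern}
\tau\in\sanc\ \Leftrightarrow\ (\gamma,\tau)\mbox{ has none of the five
patterns.}
\end{equation}
Here is the verification. If two cyclic permutations of one set send $a$ to
different points $b$ and $c$, then on $\{a,b,c\}$ they induce $(a,b,c)$ and
$(a,c,b)$, respectively. So they are equal exactly when they agree on all
triples, and (i) fails for some $A$ exactly when (ANS-1) occurs. Next, along a
cycle of $\tau$ the steps from $E$ to $I$ alternate with those from $I$ to $E$.
So (ii) fails exactly when there are at least two of each kind, that is, when
the cycle visits four points lying in $E,I,E,I$, in this order. This is (ANS-2).

Similarly, let $\sdnc(n)$ be the set of permutations of $[n]$ whose cycles can
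be written in increasing order and whose orbits form a non-crossing partition.
Then $\tau\in\sdnc(n)$ if and only if $(\gamma_o,\tau)$ has no pattern, where
$\gamma_o=(1,\ldots,n)$. Here only (ANS-1) and (AC-1) can occur.

\section{The defect of a pair of permutations}

In this section $\gamma$ may have any number of orbits.

\head{3.1 Definition and Remark.} For a pair $(\gamma,\tau)$ on $X$, let
$\#(\gamma\vee\tau)$ be the number of {\em joint orbits}, that is, of orbits of
the group generated by $\gamma$ and $\tau$. The pair is {\em transitive} if this
number is $1$. The {\em defect} of the pair is
\begin{equation}\label{defect}
\delta(\gamma,\tau):=|X|+2\,\#(\gamma\vee\tau)-\#(\gamma)-\#(\tau)
-\#(\tau^{-1}\gamma).
\end{equation}
It is symmetric in $\gamma$ and $\tau$, since $\gamma^{-1}\tau$ is the inverse
of $\tau^{-1}\gamma$. When the pair is understood we write
\[
\kappa:=\tau^{-1}\gamma,\qquad \delta(Y):=\delta(\gamma|Y,\tau|Y)\quad
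(Y\subset X).
\]
We have $\delta(\emptyset)=0$, and $\delta(X)$ is the sum of the defects of the
joint orbits.

The joint orbits correspond to the connected components of a bipartite graph.
Its vertices are the orbits of $\gamma$ and the orbits of $\tau$, and each
$x\in X$ is an edge between the two orbits which contain it.

\head{3.2 Lemma} {\em (deleting a point).} Let $x\in X$ and
$Y=X\setminus\{x\}$. Then $\delta(X)-\delta(Y)$ is $0$ or $2$. If it is $2$,
then neither $\gamma$ nor $\tau$ fixes $x$, and $\tau^{-1}(x)$ is in the same
orbit of $\kappa$ as $x$.

\pf If both $\gamma$ and $\tau$ fix $x$, then $\{x\}$ is a joint orbit of defect
$0$, so $\delta(X)=\delta(Y)$.

Suppose that just one of them fixes $x$; by symmetry we may take it to be
$\tau$. Then $\kappa$ does not fix $x$, and $(\tau|Y)^{-1}(\gamma|Y)=\kappa|Y$.
Indeed, both sides send $\gamma^{-1}(x)=\kappa^{-1}(x)$ to $\kappa(x)$, and agree
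with $\kappa$ on the rest of $Y$. So deleting $x$ preserves $\#(\gamma)$ and
$\#(\kappa)$. It preserves $\#(\gamma\vee\tau)$, because it only removes a leaf
from the graph. It lowers each of $|X|$ and $\#(\tau)$ by one. Again
$\delta(X)=\delta(Y)$.

Suppose finally that neither permutation fixes $x$. Put $z=\tau^{-1}(x)$ and
$\tau'=\tau\cdot(x,z)$. Then $\tau'$ fixes $x$ and $\tau'|Y=\tau|Y$, so
$\delta(Y)=\delta(\gamma,\tau')$ by the preceding paragraph. We have
$\#(\tau')=\#(\tau)+1$ and $\kappa':=(\tau')^{-1}\gamma=(x,z)\cdot\kappa$. Hence
\[
\delta(X)-\delta(Y)=1+\bigl(\#(\kappa')-\#(\kappa)\bigr)-2m,
\qquad m:=\#(\gamma\vee\tau')-\#(\gamma\vee\tau).
\]
Passing from $\tau$ to $\tau'$ splits one vertex of the graph in two. So $m=0$ if
$x$ and $z$ are still in the same joint orbit, and $m=1$ otherwise. If $x,z$ are
in the same orbit of $\kappa$, the difference above is $2-2m\in\{0,2\}$. If they
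are not, then $\#(\kappa')=\#(\kappa)-1$ and $x,z$ are in the same orbit of
$\kappa'$. This forces $m=0$, and the difference is $0$.\QED

\medskip

Deleting points one at a time, we get
\begin{equation}\label{mono}
0\leq\delta(Y)\leq\delta(X)\qquad\mbox{for every }Y\subset X.
\end{equation}
In particular $\delta(X)\geq 0$, which is the genus inequality.

\head{3.3 Definition and Remark.} An {\em obstruction} is a transitive pair
$(\gamma,\tau)$ of defect $2$, in which neither permutation has a fixed point,
and whose underlying set $X$ satisfies
\begin{equation}\label{count}
|X|=\#(\gamma)+\#(\tau)+1.
\end{equation}
For a transitive pair of defect $2$, Equation (\ref{count}) is equivalent to
$\#(\kappa)=1$, by (\ref{defect}). Since $\tau$ has no fixed point we have
$|X|\geq 2\,\#(\tau)$, so every obstruction satisfies
\begin{equation}\label{bound}
\#(\tau)\leq\#(\gamma)+1 .
\end{equation}

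\head{3.4 Proposition.} Every pair of positive defect has a restriction which is
an obstruction.

\pf Restrict to a minimal subset of positive defect, and call this subset $X$.
The pair is now transitive, since the defect adds over joint orbits. Deleting any
point lowers the defect to $0$. By Lemma 3.2, it follows that $\delta(X)=2$, that
$\gamma$ and $\tau$ have no fixed points, and that every orbit of $\kappa$ is
invariant under $\tau^{-1}$. Such an orbit is then invariant under $\tau$ and
under $\gamma=\tau\kappa$, so it is all of $X$. Thus $\#(\kappa)=1$.\QED

\section{The geodesic condition in the annulus}

We now prove the theorem of Mingo and Nica.

\head{4.1 Theorem.} Let $p,q\geq 1$, let
$\gamma=(1,\ldots,p)(p+1,\ldots,p+q)$, and let $\tau$ be a permutation of
$[p+q]$.

$1^o$ If $\tau$ is connected, then $\#(\tau)+\#(\tau^{-1}\gamma)\leq p+q$.

$2^o$ If $\tau$ is not connected, then $\#(\tau)+\#(\tau^{-1}\gamma)\leq p+q+2$.

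\noindent
In either case, equality holds if and only if $\tau\in\sanc$.

\head{4.2 Remark.} We have $\#(\gamma\vee\tau)=1$ in case $1^o$ and
$\#(\gamma\vee\tau)=2$ in case $2^o$. So in both cases the right-hand side minus
the left-hand side is $\delta(\gamma,\tau)$.

\medskip

The next lemma accounts for the appearance of $\lambda_{x,y}$ in the patterns.

\head{4.3 Lemma} {\em (cutting).} Let $(\gamma,\tau)$ be a pair on $X$ with
$\#(\gamma)=2$. Suppose that $\{x,y\}$ is an orbit of $\tau$ which meets both
orbits of $\gamma$, and put $Z=X\setminus\{x,y\}$. Then
$\delta(\gamma,\tau)=\delta(\lambda_{x,y},\tau|Z)$.

\pf Let $t=(x,y)$, and replace $(\gamma,\tau)$ by $(t\gamma,t\tau)$. Both pairs
are transitive and have the same $\kappa$. The first permutation loses an orbit
and the second gains one, so the defect is unchanged. Now $t\tau$ fixes $x$ and
$y$, so by Lemma 3.2 these points can be deleted without changing the defect.
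What remains is $(\lambda_{x,y},\tau|Z)$, because
$t\gamma=(x,x_1,\ldots,x_r,y,y_1,\ldots,y_s)$ in the notation of 2.1.\QED

\head{Proof of Theorem 4.1.} The inequalities follow from Remark 4.2 and
(\ref{mono}). In view of (\ref{nopattern}), it remains to show that for every
pair with $\#(\gamma)\leq 2$,
\begin{equation}\label{main}
(\gamma,\tau)\mbox{ has a pattern}\ \Leftrightarrow\ \delta(\gamma,\tau)>0 .
\end{equation}

``$\Rightarrow$'' By (\ref{mono}) we may restrict to the points of the pattern.
In (ANS-1) we then have $\tau=\gamma^2$, so $\kappa=\gamma^{-1}$ and
$\delta=3+2-1-1-1=2$. In (AC-1) also $\tau=\gamma^2$ and $\kappa=\gamma^{-1}$, so
$\delta=4+2-1-2-1=2$. The pattern (ANS-2) is (AC-1) with the roles of $\gamma$
and $\tau$ exchanged. Lemma 4.3 reduces (AC-2) to (ANS-1), and (AC-3) to (AC-1).
So the defect is $2$ in all five cases.

\medskip

``$\Leftarrow$'' Restriction does not increase $\#(\gamma)$, so by Proposition 3.4
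we may assume that $(\gamma,\tau)$ is an obstruction, on a set $X$. Then $\kappa$
is a single cycle of length at least $3$, hence
\[
\tau(z)\neq\gamma(z)\qquad\mbox{for all }z\in X .
\]
In particular, no orbit of $\tau$ has the form $\{z,\gamma(z)\}$. Recall also that
all orbits of $\gamma$ and $\tau$ have at least two points. By (\ref{count}) and
(\ref{bound}), the triple $(\#(\gamma),\#(\tau),|X|)$ is one of the five listed
in (\ref{table}).

\smallskip

{\em Case $(1,1,3)$.} Here $\gamma$ and $\tau$ are different $3$-cycles. This is
(ANS-1).

\smallskip

{\em Case $(1,2,4)$.} Here $\gamma=(a,b,c,d)$, and $\tau$ has two orbits of size
$2$, neither of the form $\{z,\gamma(z)\}$. So $\tau=(a,c)(b,d)$. This is (AC-1).

\smallskip

{\em Case $(2,1,4)$.} The orbits of $\gamma$ have size $2$, and
$\tau(z)\notin\{z,\gamma(z)\}$ for every $z$. So the $4$-cycle $\tau$ alternates
between them. This is (ANS-2).

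\smallskip

{\em Cases $(2,2,5)$ and $(2,3,6)$.} We first find an orbit $\{x,y\}$ of $\tau$
which meets both orbits of $\gamma$. If $|X|=5$, then each of $\gamma,\tau$ has
orbits of sizes $2$ and $3$. Every two-point subset of an orbit of $\gamma$ then
has the form $\{z,\gamma(z)\}$, so the two-point orbit of $\tau$ is as required.
If $|X|=6$, then all orbits of $\tau$ have size $2$, and one of them is as
required by transitivity.

Now apply Lemma 4.3. The pair $(\lambda_{x,y},\tau|Z)$ is transitive, has defect
$2$, and has no fixed points. It satisfies (\ref{count}), since both sides have
dropped by $2$. So it is an obstruction of type $(1,1,3)$ or $(1,2,4)$,
respectively. By the first two cases it is (ANS-1) or (AC-1), which says that
$(\gamma,\tau)$ is (AC-2) or (AC-3).\QED

\head{4.4 Remark.} For $\gamma_o=(1,\ldots,n)$ we have
$\delta(\gamma_o,\tau)=n+1-\#(\tau)-\#(\tau^{-1}\gamma_o)$. So the case
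$\#(\gamma)=1$ of (\ref{main}) is Biane's theorem.

\section{Relations with the disc and with random matrices}

In this section $\gamma$ is as in Theorem 4.1, $n=p+q$, and
$\gamma_o=(1,\ldots,n)$. We begin with Theorem 5.1 of \cite{MN}. It follows by
running the computation of \cite[Lemma 6.4]{MN} in the opposite direction.

\head{5.1 Corollary.} Let $\mathcal G$ be the group generated by the two cycles
of $\gamma$. Then $\sanc$ is the set of conjugates of elements of $\sdnc(n)$ by
elements of $\mathcal G$.

\pf Since $\gamma_o=\gamma\cdot(p,n)$, the number
$\varepsilon:=\#(\tau^{-1}\gamma_o)-\#(\kappa)$ is $1$ if $p$ and $n$ are in the
same orbit of $\kappa=\tau^{-1}\gamma$, and is $-1$ otherwise. If $\tau$ is not
connected, then $\varepsilon=-1$ and $\delta(\gamma_o,\tau)=\delta(\gamma,\tau)$.
If $\tau$ is connected, then
\[
\delta(\gamma_o,\tau)=\delta(\gamma,\tau)+1-\varepsilon\geq\delta(\gamma,\tau),
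\]
with equality when $\tau(p)=p+1$, because then $\kappa(n)=p$. A connected $\tau$
sends some point of $E$ into $I$, so it has a $\mathcal G$-conjugate which sends
$p$ to $p+1$. Moreover $\mathcal G$ commutes with $\gamma$, so these conjugations
preserve $\delta(\gamma,\tau)$. Therefore
$\delta(\gamma,\tau)=\min_{g\in\mathcal G}\delta(\gamma_o,g\tau g^{-1})$ for
every $\tau$, and (\ref{main}) concludes the proof.\QED

\medskip

The passage from Theorem 4.1 to Wishart matrices is the usual Wick computation,
as in \cite[Section 7]{MN}. We include it for completeness.

\head{5.2 Corollary.} Let $G_1,\ldots,G_s$ be $M\times N$ matrices whose entries
form an independent family of standard complex Gaussian variables, and let
$W_r=G_r^*G_r/N$. For a word $v:[p]\to[s]$ put $W_v=W_{v(1)}\cdots W_{v(p)}$. Let
$w:[q]\to[s]$ be a second word, and let $u:[n]\to[s]$ be the concatenation of $v$
and $w$. If $N\to\infty$ and $M/N\to c\in(0,\infty)$, then
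\[
N^2\Bigl(\E(\tr W_v\cdot\tr W_w)-\E(\tr W_v)\,\E(\tr W_w)\Bigr)\ \longrightarrow
\sum_{\substack{\tau\in\sanc\\ \tau\ \mathrm{connected},\ u\circ\tau=u}}
c^{\#(\tau)},
\]
where $\tr$ is the normalized trace.

\pf Expanding the traces gives
\[
\tr W_v\cdot\tr W_w=N^{-n-2}\sum_{\substack{i:[n]\to[M]\\ j:[n]\to[N]}}\
\prod_{m=1}^n\overline{G_{u(m)}(i(m),j(m))}\;G_{u(m)}(i(m),j(\gamma(m))).
\]
Wick's formula \cite[Chapter 1]{J} states that, for independent standard complex
Gaussian variables $f_\lambda$, the expectation of
$\prod_{m=1}^n f_{\alpha(m)}\overline{f_{\beta(m)}}$ is the number of
permutations $\tau$ of $[n]$ with $\alpha=\beta\circ\tau$. Here this condition
reads $u\circ\tau=u$, $i\circ\tau=i$, $j\circ\tau=j\circ\gamma$. For given $\tau$
there are $M^{\#(\tau)}$ choices of $i$ and $N^{\#(\tau^{-1}\gamma)}$ choices of
$j$. By the same computation for a single trace, the $\tau$ which are not
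connected contribute exactly $\E(\tr W_v)\,\E(\tr W_w)$. So the left-hand side
in the statement equals
\[
\sum_{\tau\ \mathrm{connected},\ u\circ\tau=u}(M/N)^{\#(\tau)}\,
N^{-\delta(\gamma,\tau)},
\]
and Theorem 4.1 gives the limit.\QED

\section{Crossing patterns in a multi-annulus}

Problem 8.4 of \cite{MN} asks for a definition by crossing patterns when $\gamma$
has $l$ orbits. The discussion there predicts patterns with at most $2l+2$
points, taken from at most $l+1$ orbits of $\tau$. Since Section 3 placed no
bound on $\#(\gamma)$, this prediction can be confirmed at once.

\head{6.1 Corollary.} Let $(\gamma,\tau)$ be a pair on $X$ with $\#(\gamma)=l$.
Then $\delta(\gamma,\tau)=0$ if and only if no restriction of $(\gamma,\tau)$ is
an obstruction. If the restriction to $Y$ is an obstruction, then
$|Y|\leq 2l+2$ and $Y$ meets at most $l+1$ orbits of $\tau$.

\pf The equivalence is (\ref{mono}) together with Proposition 3.4. The bounds
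follow from (\ref{bound}) and (\ref{count}), since $\#(\gamma|Y)\leq l$.\QED

\head{6.2 Remark.} For each $l$, the obstructions thus form a finite list of
patterns, up to renaming the points. If non-crossing permutations of the
multi-annulus are defined by avoiding this list, then they are exactly those of
defect zero, as asked in part $2^o$ of \cite[Problems 8.5]{MN}.

\end{document}
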